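# Short Proofs for the Complexity of Dynamic Epistemic Logic

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Aucher and Schwarzentruber showed that, for Dynamic Epistemic Logic with event models, model checking is PSPACE-complete and satisfiability is NEXPTIME-complete. We give a short, self-contained proof of their theorem. Both upper bounds follow from five equivalences, with no tableau calculus. The NEXPTIME lower bound encodes a single tiling among the immediate successors of a single world, using four constraints, one agent and unions of Boolean public announcements. The encoding also gives hardness on S5 models, and a small change gives hardness without the union operator.

## Categories and Subject Descriptors

I.2.4 [**Knowledge representation formalisms and methods**]: Modal logic; F.1.3 [**Complexity measures and classes**]: Reducibility and completeness

## General Terms

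Theory

## 1. INTRODUCTION

Agents who communicate change what they believe, both about the world and about one another. Dynamic Epistemic Logic (DEL) describes such changes by event models, which act on epistemic models through a product operation [Baltag et al., 1998]. Automated reasoning with DEL rests on two decision problems, whose complexity was determined by Aucher and Schwarzentruber [2013].

**MAIN THEOREM.** *For every finite non-empty set of agents, the model checking problem of $\mathcal L_{DEL}$ is PSPACE-complete and its satisfiability problem is NEXPTIME-complete.*

Most of the original work concerns satisfiability. Membership in NEXPTIME is obtained from a tableau calculus with sixteen rules, which must be proved sound, complete and terminating. Hardness is obtained by forcing a binary tree, storing two copies of a tiling at its leaves, and making the copies agree. Two observations let us dispense with these constructions.

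The first concerns the translation of DEL into epistemic logic. It may increase size exponentially, but the modal depth of the result is at most the size of the input. The smallest model of a satisfiable epistemic formula is exponential only in its depth, so the two exponentials do not stack.

The second concerns announcing *whether* a Boolean formula holds. A sequence of such announcements groups the worlds according to a key, and a box then inspects every group. If the key is a grid position, we can require that every position be present, so no tree is needed. If the key is a side shared by two adjacent cells, we can compare their tiles, so no second copy is needed.

The only external results we use are the PSPACE-hardness of quantified Boolean formulas and the NEXPTIME-hardness of a tiling problem. The original reductions start from the same two problems.

Section 2 defines the logic. Sections 3 and 4 treat model checking and satisfiability, and Theorems 1–4 together form the Main Theorem. Section 5 discusses earlier work and the origin of the ideas, and Section 6 concludes.

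## 2. DYNAMIC EPISTEMIC LOGIC

We use the language and the size measure of [Aucher and Schwarzentruber, 2013]. Fix a countably infinite set $ATM$ of atoms and a finite non-empty set $AGT$ of agents.

### 2.1 Models and product update

**DEFINITION 1 (MODELS).** An *epistemic model* $\mathcal M=(W,R,V)$ consists of a non-empty set of worlds $W$, a relation $R_a\subseteq W^2$ for each agent $a$, and a valuation $V:ATM\to 2^W$. An *event model* $\mathcal E=(W',R',Pre)$ consists of a finite non-empty set of events $W'$, a relation $R'_a\subseteq W'^2$ for each agent $a$, and a formula $Pre(e)$ for each event $e$.

We denote a pointed event model $(\mathcal E,e)$ by $e$ alone. We write $e\to_a f$ if $e$ and $f$ belong to the same event model and $eR'_af$.

**DEFINITION 2 (PRODUCT UPDATE).** The worlds of $\mathcal M\otimes\mathcal E$ are the pairs $(w,e)$ such that $\mathcal M,w\models Pre(e)$. Such a pair satisfies the same atoms as $w$. It is $a$-related to a world $(v,f)$ iff $wR_av$ and $e\to_a f$.

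### 2.2 Language of DEL

**DEFINITION 3 (LANGUAGE).** Formulas and programs of $\mathcal L_{DEL}$ are given by

$$\varphi::=p\mid\neg\varphi\mid(\varphi\wedge\varphi)\mid B_a\varphi\mid[\pi]\varphi,\qquad\qquad \pi::=e\mid(\pi\cup\pi),$$

where the preconditions in the event model of $e$ are previously constructed formulas of $\mathcal L_{DEL}$. A formula without programs is *epistemic*. A formula without programs or operators $B_a$ is *Boolean*.

The other connectives, $\top$, $\bot$ and the duals $\langle B_a\rangle$ and $\langle\pi\rangle$ are the usual abbreviations. An atom has size 1. A compound formula or a union has size 1 plus the sizes of its immediate constituents; for instance, $|[\pi]\varphi|=1+|\pi|+|\varphi|$. A pointed event model has size

$$|e|=card(W')+\sum_{a\in AGT}card(R'_a)+\sum_{f\in W'}|Pre(f)|,$$

which does not depend on its point. The *modal depth* of an epistemic formula is its maximal nesting of operators $B_a$.

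**DEFINITION 4 (TRUTH CONDITIONS).** Atoms and Boolean connectives are interpreted as usual, and

$$\begin{array}{lll}
\mathcal M,w\models B_a\varphi&\text{iff}&\mathcal M,v\models\varphi\text{ whenever }wR_av,\\
\mathcal M,w\models[e]\varphi&\text{iff}&\mathcal M,w\not\models Pre(e)\ \text{ or }\ \mathcal M\otimes\mathcal E,(w,e)\models\varphi,\\
\mathcal M,w\models[\pi\cup\gamma]\varphi&\text{iff}&\mathcal M,w\models[\pi]\varphi\text{ and }\mathcal M,w\models[\gamma]\varphi.
\end{array}$$

The *public announcement* $!\alpha$ is the event model with a single event, which has precondition $\alpha$ and a loop for every agent. Updating by $!\alpha$ deletes the worlds at which $\alpha$ is false.

### 2.3 Five equivalences

Let $\sigma=e_1\dots e_m$ be a possibly empty sequence of pointed event models, with underlying models $\mathcal E_1,\dots,\mathcal E_m$. Put

$$[\sigma]\psi=[e_1]\dots[e_m]\psi,\qquad \mathit{fail}(\sigma)=[e_1]\dots[e_{m-1}]\neg Pre(e_m).$$

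For $\tau=f_1\dots f_m$, write $\sigma\to_a\tau$ if $e_i\to_af_i$ for all $i$.

**LEMMA 1.** *The following equivalences are valid, where the disjunct $\mathit{fail}(\sigma)$ is omitted if $\sigma$ is empty.*

$$\begin{array}{rclr}
[\sigma]p&\leftrightarrow&\mathit{fail}(\sigma)\vee p&\qquad(1)\\
{}[\sigma]\neg\psi&\leftrightarrow&\mathit{fail}(\sigma)\vee\neg[\sigma]\psi&(2)\\
{}[\sigma](\psi\wedge\chi)&\leftrightarrow&[\sigma]\psi\wedge[\sigma]\chi&(3)\\
{}[\sigma][\pi\cup\gamma]\psi&\leftrightarrow&[\sigma][\pi]\psi\wedge[\sigma][\gamma]\psi&(4)\\
{}[\sigma]B_a\psi&\leftrightarrow&\mathit{fail}(\sigma)\vee\bigwedge_{\sigma\to_a\tau}B_a[\tau]\psi&(5)
\end{array}$$

*Every formula $\varphi$ is the left side of exactly one of them. Call the formulas $\mathit{fail}(\sigma)$, $[\sigma]\ldots$ and $[\tau]\psi$ displayed on the right side the* components *of $\varphi$. There are at most $2^{|\varphi|}+1$ components, and each is strictly smaller than $\varphi$.*

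PROOF. Say that $\sigma$ is *executable* at $w$ if $(w,\sigma)=(w,e_1,\dots,e_m)$ is a world of $\mathcal M\otimes\mathcal E_1\otimes\dots\otimes\mathcal E_m$. Unfolding the definitions $m$ times gives two facts.

- (a) The formula $[\sigma]\psi$ holds at $w$ iff $\sigma$ is not executable at $w$ or $\psi$ holds at $(w,\sigma)$. In particular, $\mathit{fail}(\sigma)$ holds at $w$ iff $\sigma$ is not executable at $w$.
- (b) A world $(w,\sigma)$ satisfies the same atoms as $w$. Its $a$-successors are the $(v,\tau)$ such that $wR_av$, $\sigma\to_a\tau$, and $\tau$ is executable at $v$.

If $\sigma$ is not executable at $w$, both sides of each equivalence are true by (a). Otherwise, by (a) and (b), each equivalence restates a truth condition at $(w,\sigma)$.

To match $\varphi$ with a left side, let $[\sigma]$ be its longest prefix of boxes of pointed event models. The component $\mathit{fail}(\sigma)$ is smaller than $\varphi$ because $|Pre(e_m)|<|e_m|$. The component $[\tau]\psi$ in (5) has size $|\varphi|-1$, because moving a point does not change size. The remaining components arise by deleting symbols. Finally, the number of sequences $\tau$ is at most the product of the numbers of events of the $\mathcal E_i$, which is at most $2^{|\varphi|}$. □

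## 3. MODEL CHECKING PROBLEM

The problem is the following.

**Input**: a finite epistemic model $\mathcal M$, a world $w$ of $\mathcal M$, and a formula $\varphi\in\mathcal L_{DEL}$.

**Output**: yes iff $\mathcal M,w\models\varphi$.

### 3.1 Upper bound

**THEOREM 1.** *Model checking for $\mathcal L_{DEL}$ is in PSPACE.*

PROOF. Evaluate the right side given by Lemma 1, making one recursive call at a time on a component and a world of $\mathcal M$. The recursion has depth at most $|\varphi|$. Each call stores a world, a formula of size at most $|\varphi|$, a few bits and, in case (5), the current sequence $\tau$ and the current successor. The total space is polynomial. □

### 3.2 Lower bound

Deciding the truth of a quantified Boolean formula $Q_1p_1\dots Q_mp_m\,\beta$, where $\beta$ is Boolean over $p_1,\dots,p_m$, is PSPACE-hard [Stockmeyer and Meyer, 1973]. We claim no novelty for the following reduction (see Section 5).

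**THEOREM 2.** *Model checking for $\mathcal L_{DEL}$ is PSPACE-hard.*

PROOF. Let $\mathcal M$ have worlds $0,\dots,m$ and universal relations, with $p_i$ true only at $i$. Put $\pi_i={!\top}\cup{!\neg p_i}$. In the quantified formula, replace $\forall p_i$ by $[\pi_i]$, replace $\exists p_i$ by $\langle\pi_i\rangle$, and replace each $p_i$ in $\beta$ by $\langle B_a\rangle p_i$.

Both choices in $\pi_i$ are executable at world 0. The first keeps world $i$, the second deletes it, and neither affects any other world. After all $m$ choices, $\langle B_a\rangle p_i$ holds at 0 iff world $i$ was kept. So $\pi_i$ chooses the truth value of $p_i$, universally under a box and existentially under a diamond. The new formula therefore holds at 0 iff the quantified formula is true. □

**REMARK 1.** The original reduction uses only the precondition $\top$. Its encoding by dead ends fits the same argument. Let $\mathcal M$ be one reflexive world. Let $g_i$ have point $0$, arrows $0\to1\to\dots\to i$ and $0\to\infty\to\infty$, and all preconditions $\top$. Take $\pi_i={!\top}\cup g_i$, and replace $p_i$ by $\langle B_a\rangle^iB_a\bot$. A path in the final product follows either the chain or the loop in each chosen $g_i$. Hence some path reaches a dead end in exactly $i$ steps iff $g_i$ was chosen.

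## 4. SATISFIABILITY PROBLEM

The problem is the following.

**Input**: a formula $\varphi\in\mathcal L_{DEL}$.

**Output**: yes iff $\varphi$ is true at some world of some epistemic model.

### 4.1 Upper bound

**LEMMA 2.** *From a formula $\varphi$ of size $n$ one can compute, in time $2^{O(n^2)}$, an equivalent epistemic formula $tr(\varphi)$ of modal depth at most $n$.*

PROOF. Replace $\varphi$ by its right side in Lemma 1 and translate the components recursively. The recursion tree has depth at most $n$ and branching at most $2^n+1$, so it has $2^{O(n^2)}$ nodes, each requiring time $2^{O(n)}$. Each level of the recursion adds at most one to the modal depth. □

The next lemma is the standard selection argument of modal logic.

**LEMMA 3.** *A satisfiable epistemic formula $\theta$ of modal depth $d$ has a model with at most $(|\theta|+1)^d$ worlds.*

PROOF. Fix a model of $\theta$. For each of its worlds $w$ and each $j\ge0$, we build a tree with at most $(|\theta|+1)^j$ worlds whose root agrees with $w$ on all subformulas of $\theta$ of depth at most $j$.

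Give the root the atoms of $w$. For $j=0$ this suffices. For $j>0$, consider each subformula $B_a\psi$ that is false at $w$. Choose an $a$-successor $v$ of $w$ that falsifies $\psi$, and attach to the root, by an $a$-edge, a fresh copy of the tree for $v$ and $j-1$. The result has at most $1+|\theta|(|\theta|+1)^{j-1}\le(|\theta|+1)^j$ worlds.

Let $B_a\psi$ be a subformula of depth at most $j$. If it is true at $w$, every $a$-child of the root satisfies $\psi$, since it agrees on $\psi$ with an $a$-successor of $w$. If it is false at $w$, we have attached an $a$-child that falsifies $\psi$. Agreement extends to Boolean combinations. Taking $j=d$ proves the lemma. □

**THEOREM 3.** *Satisfiability for $\mathcal L_{DEL}$ is in NEXPTIME.*

PROOF. Let $n=|\varphi|$ and compute $tr(\varphi)$. By Lemmas 2 and 3, if $\varphi$ is satisfiable then $tr(\varphi)$ has a model with at most $(|tr(\varphi)|+1)^n=2^{O(n^3)}$ worlds. Guess a model of at most that size over the atoms of $tr(\varphi)$. Evaluate the subformulas of $tr(\varphi)$ bottom-up at every world, and accept if $tr(\varphi)$ holds somewhere. This takes time $2^{O(n^3)}$. □

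### 4.2 Lower bound

A *tile type* $t$ has four colors, $left(t)$, $right(t)$, $up(t)$ and $down(t)$. The following problem is NEXPTIME-hard [van Emde Boas, 1997].

**Input**: a finite set $T$ of tile types, a type $t_0\in T$, and a number $k$ in binary.

**Output**: yes iff there is a *tiling*, that is, a map $\tau:\{0,\dots,k\}^2\to T$ with $\tau(0,0)=t_0$ such that

$$right(\tau(i,j))=left(\tau(i+1,j)),\qquad up(\tau(i,j))=down(\tau(i,j+1))$$

whenever both cells lie in the grid.

#### 4.2.1 Grouping worlds by a key

Fix an agent $a$ and an atom $r$, whose purpose is to protect the current world from deletion. For Boolean formulas $\alpha,\beta$ and a list $\bar\alpha=(\alpha_1,\dots,\alpha_m)$ of Boolean formulas, called a *key*, put

$$\alpha?={!(r\vee\alpha)}\cup{!(r\vee\neg\alpha)},\qquad \mathsf{All}(\bar\alpha)\,\psi=[\alpha_1?]\dots[\alpha_m?]\psi,\qquad \mathsf E\beta=\langle B_a\rangle(\neg r\wedge\beta).$$

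Let $w$ be a world satisfying $r$, and let $X$ be the set of its $a$-successors that falsify $r$. For $b\in\{0,1\}^m$, the *group* $X_b$ consists of the worlds of $X$ at which $\bar\alpha$ has value $b$. A Boolean combination of formulas $\mathsf E\beta$ *holds on* $X_b$ if it is true when each $\mathsf E\beta$ is read as "some world of $X_b$ satisfies $\beta$".

**LEMMA 4.** *For such a combination $\psi$, the formula $\mathsf{All}(\bar\alpha)\,\psi$ is true at $w$ iff $\psi$ holds on all $2^m$ groups, including the empty ones.*

PROOF. The ways of resolving the $m$ unions correspond to the strings $b$. All the announcements are executable at $w$, and none changes the value of a Boolean formula at a surviving world. After those corresponding to $b$, the $a$-successors of $w$ that falsify $r$ are exactly the worlds of $X_b$. □

#### 4.2.2 The reduction

**THEOREM 4.** *Satisfiability for $\mathcal L_{DEL}$ is NEXPTIME-hard.*

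PROOF. Given $T$, $t_0$ and $k$, let $\ell$ be least such that $2^\ell>k+1$. Besides $r$, we use an atom $t$ for each $t\in T$, an atom $s$, and two lists of atoms $x=(x_0,\dots,x_{\ell-1})$ and $y=(y_0,\dots,y_{\ell-1})$. We read $x$ and $y$ as binary numbers, least significant bit first, and $s$ as 0 or 1.

Let $x+s$ be the list of the formulas $x_i\leftrightarrow\neg(s\wedge\bigwedge_{j<i}x_j)$ for $i<\ell$. These are the bits of the sum modulo $2^\ell$. With $k_i$ denoting the bits of $k$, we express $x=0$ by $\bigwedge_i\neg x_i$, and $x>k$ by $\bigvee_{i:k_i=0}(x_i\wedge\bigwedge_{j>i,\,k_j=1}x_j)$. We use the same notation for $y$.

The idea is to represent each cell by two worlds. The world with $s=1$ stands for its right and upper sides, and the world with $s=0$ for its left and lower sides. The key $(x+s,y)$ then brings together the right side of cell $(i,j)$ and the left side of cell $(i+1,j)$. The key $(x,y+s)$ does the same vertically.

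Put $P(t,t')=\mathsf E(s\wedge t)\wedge\mathsf E(\neg s\wedge t')$. Let $\Phi$ be the conjunction of $r$ and the following four formulas, in which $t$ and $t'$ range over $T$:

$$\mathsf{All}(x,y)\ \Big(\mathsf E(x>k\vee y>k)\ \vee\ \bigvee_{t}P(t,t)\Big)\tag{6}$$

$$\neg\mathsf E\Big(x=0\wedge y=0\wedge\bigvee_{t\ne t_0}t\Big)\tag{7}$$

$$\mathsf{All}(x+s,\,y)\bigwedge_{right(t)\ne left(t')}\neg P(t,t')\tag{8}$$

$$\mathsf{All}(x,\,y+s)\bigwedge_{up(t)\ne down(t')}\neg P(t,t')\tag{9}$$

The formula $\Phi$ has size $O(\ell^2+|T|^2)$ and is computable in polynomial time. We show that it is satisfiable iff a tiling exists, using Lemma 4 throughout.

1. *From a model to a tiling.* Suppose $\Phi$ holds at $w$. For $i,j\le k$, the first disjunct of (6) fails on the group where $(x,y)=(i,j)$. So we may choose a type $\tau(i,j)=t$ such that $P(t,t)$ holds on this group. This gives worlds $u^0_{i,j},u^1_{i,j}\in X$ that have coordinates $(i,j)$ and satisfy the atom $\tau(i,j)$, with $s=0$ and $s=1$ respectively. By (7), $\tau(0,0)=t_0$.

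   For $i<k$, the key $(x+s,y)$ has value $(i+1,j)$ at both $u^1_{i,j}$ and $u^0_{i+1,j}$. Thus $P(\tau(i,j),\tau(i+1,j))$ holds on their group, and (8) yields $right(\tau(i,j))=left(\tau(i+1,j))$. For $j<k$, the worlds $u^1_{i,j}$ and $u^0_{i,j+1}$ yield the vertical condition from (9) in the same way.

2. *From a tiling to a model.* Let $\tau$ be a tiling. Take a world $w$ satisfying only $r$, together with all triples $(i,j,c)$ such that $0\le i,j<2^\ell$ and $c\in\{0,1\}$. Make every relation universal. At $(i,j,c)$, let $r$ be false and $(x,y,s)=(i,j,c)$. The only tile atom true there is $\tau(i,j)$ if $i,j\le k$, and there is none otherwise. Then (6) and (7) hold at $w$ by construction.

   Suppose $P(t,t')$ holds on a group for the key $(x+s,y)$. Its witnesses are worlds $(i,j,1)$ and $(i',j,0)$ with $i'\equiv i+1\pmod{2^\ell}$. Both carry a tile, so both lie in the grid, and $i'=i+1$ because $k+1<2^\ell$. Hence $t=\tau(i,j)$ and $t'=\tau(i+1,j)$, so that $right(t)=left(t')$. This proves (8), and (9) is symmetric. □

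This completes the proof of the Main Theorem.

**REMARK 2.** The formula $\Phi$ uses one agent, no nesting of $B_a$, and no events other than Boolean public announcements. The model built from a tiling has universal relations. So satisfiability over S5 models is NEXPTIME-hard already for this fragment.

### 4.3 Removing the union operator

Aucher and Schwarzentruber ask whether their results survive without $\cup$. For satisfiability, a small change to $\Phi$ shows that they do.

**COROLLARY 1.** *Satisfiability of union-free formulas is NEXPTIME-complete, even with one agent and Boolean preconditions.*

PROOF. Only hardness remains to be shown. For Boolean $\alpha$, let $e_\alpha$ be the point of an event model with three events $e_\alpha,f_0,f_1$, whose preconditions are $\top$, $r\vee\neg\alpha$ and $r\vee\alpha$. Every agent has the arrows $e_\alpha\to f_c$ and $f_c\to f_c$ for $c\in\{0,1\}$. Since $f_c$ sees only itself, it acts as the announcement of its precondition. So by (5),

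$$[e_\alpha]B_a\psi\ \leftrightarrow\ B_a[\alpha?]\psi.$$

The three keys in $\Phi$ all have length $m=2\ell$. In (6), (8) and (9), replace each $[\alpha?]$ by $[e_\alpha]B_a$. Each conjunct $\mathsf{All}(\bar\alpha)\,\psi$ becomes a union-free formula equivalent to

$$B_a[\alpha_1?]\dots B_a[\alpha_m?]\psi.\tag{10}$$

Let $\Phi'$ be the conjunction of these three formulas with the result of applying $\chi\mapsto\langle B_a\rangle(r\wedge\chi)$ to (7) $m$ times.

If $\Phi'$ holds at $w_0$, there is an $a$-path $w_0,w_1,\dots,w_m$ such that $w_1,\dots,w_m$ satisfy $r$ and $w_m$ satisfies (7). No announcement deletes any of $w_1,\dots,w_m$. Following this path in (10) therefore shows that $\mathsf{All}(\bar\alpha)\,\psi$ holds at $w_m$. Hence $\Phi$ holds at $w_m$.

Conversely, suppose $\Phi$ holds at a world $w_m$. Add fresh worlds $w_0,\dots,w_{m-1}$ satisfying $r$, with $a$-edges from each $w_i$ to $w_{i+1}$ and no other new edges. Then $\Phi$ still holds at $w_m$. The new path is the only one of length $m$ from $w_0$, so $\Phi'$ holds at $w_0$. □

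## 5. RELATED WORK

### 5.1 Upper bounds

The equivalences of Lemma 1 are the reduction axioms of DEL [Baltag et al., 1998; van Ditmarsch et al., 2007], stated for a whole sequence of events. Keeping such a sequence pending is an idea found in the model checker and the tableau of [Aucher and Schwarzentruber, 2013], and earlier, for announcements, in [Lutz, 2006]. The algorithm of Theorem 1 is in substance that model checker. Lemma 3 is textbook material; see [Blackburn et al., 2001, Section 2.3].

Aucher and Schwarzentruber consider translating into epistemic logic, but obtain only EXPSPACE that way, since they apply a polynomial-space procedure to an exponentially long formula. Our simplification is to keep track of modal depth as well as size. Their tableau is a proof system of independent interest, whose correctness we neither use nor reprove.

### 5.2 Lower bounds

PSPACE-hardness of model checking with one agent and S5 models is due to de Haan and van de Pol [2021]. The proof of Theorem 2 should be regarded as a version of their reduction, with unions in place of multi-pointed event models. They also treat single-pointed event models with two agents.

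Selecting the worlds with given coordinates by a sequence of unions comes from formulas 12 and 13 of [Aucher and Schwarzentruber, 2013]. There it ensures that a position determines its tile, while the tree provides the positions and the second copy provides adjacency. In our reduction the selection does all the work: it enforces existence in (6), and with a computed key it enforces adjacency in (8) and (9). Grouping a set of worlds by a key is also the idea behind dependence atoms, which lead to NEXPTIME-completeness in modal and propositional dependence logic [Sevenster, 2009; Virtema, 2014]. We know of no earlier proof of the hardness statements in Remark 2 and Corollary 1.

### 5.3 Common knowledge

With common knowledge, model checking remains PSPACE-complete, while satisfiability becomes 2EXPTIME-complete [Charrier and Schwarzentruber, 2018]. Our argument does not cover that extension, because Lemma 1 has no counterpart for the additional operator.

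## 6. CONCLUDING REMARKS

Both upper bounds come from a single rule that reduces a formula to smaller ones. Evaluating the rule recursively takes polynomial space, and writing it out gives an epistemic formula of small depth. Both lower bounds come from choosing between announcements. The tiling reduction shows that the full cost of satisfiability already arises for one agent reasoning about a flat set of valuations.

The two refinements of that reduction are separate. Remark 2 uses unions, whereas Corollary 1 uses relations that are not equivalence relations. We make no claim about satisfiability when both restrictions are imposed together.

## REFERENCES

[Aucher and Schwarzentruber, 2013] G. Aucher and F. Schwarzentruber. On the complexity of dynamic epistemic logic. In *TARK*, 2013. arXiv:1310.6406.

[Baltag et al., 1998] A. Baltag, L. S. Moss and S. Solecki. The logic of public announcements, common knowledge, and private suspicions. In *TARK*, 1998.

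[Blackburn et al., 2001] P. Blackburn, M. de Rijke and Y. Venema. *Modal Logic*. Cambridge University Press, 2001.

[Charrier and Schwarzentruber, 2018] T. Charrier and F. Schwarzentruber. Complexity of dynamic epistemic logic with common knowledge. In *Advances in Modal Logic* 12, 2018.

[de Haan and van de Pol, 2021] R. de Haan and I. van de Pol. On the computational complexity of model checking for dynamic epistemic logic with S5 models. *Journal of Applied Logics*, 8(3):621–658, 2021. arXiv:1805.09880.

[Lutz, 2006] C. Lutz. Complexity and succinctness of public announcement logic. In *AAMAS*, 2006.

[Sevenster, 2009] M. Sevenster. Model-theoretic and computational properties of modal dependence logic. *Journal of Logic and Computation*, 19(6), 2009.

[Stockmeyer and Meyer, 1973] L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. In *STOC*, 1973.

[van Ditmarsch et al., 2007] H. van Ditmarsch, W. van der Hoek and B. Kooi. *Dynamic Epistemic Logic*. Springer, 2007.

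[van Emde Boas, 1997] P. van Emde Boas. The convenience of tilings. In *Complexity, Logic, and Recursion Theory*. Marcel Dekker, 1997.

[Virtema, 2014] J. Virtema. Complexity of validity for propositional dependence logics. 2014. arXiv:1406.6259.
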